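\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{The invariant density of the logistic map has no closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Logistic map, invariant density, differential transcendence, monodromy}
\subjclass[2020]{Primary 37E05; Secondary 12H05, 37F10, 11K55}

\begin{abstract}
Ulam and von Neumann found an explicit invariant density for the logistic map
$u\mapsto ru(1-u)$ when $r=4$. We prove that no other parameter $r\in[1,4]$ has
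one: if an invariant density is given, outside a closed countable set, by
analytic solutions of algebraic differential equations, then $r=4$. For the
Misiurewicz parameters $r\ne4$ we show that the density satisfies no algebraic
differential equation on any interval of its support. We obtain the same
conclusion for the Bolyai--R\'enyi maps $x\mapsto(1+x)^m-1 \pmod 1$, $m\ge2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

In 1947 Ulam and von Neumann \cite{UvN} observed that the map
$u\mapsto4u(1-u)$ preserves the density $1/(\pi\sqrt{u(1-u)})$. By Jakobson's
theorem \cite{Jakobson}, the logistic map $u\mapsto ru(1-u)$ has an invariant
density for a set of parameters of positive measure, yet no second formula has
been found. We work with the conjugate family
\[
f_c(x)=x^2+c,\qquad c=\frac r2-\frac{r^2}4\in\left[-2,\tfrac14\right],
\]
acting on $I=[-\beta,\beta]$, where $\beta=r/2$ is the larger fixed point. An
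\emph{invariant density} is a probability density $\rho$ on $I$ for which the
measure $\rho(x)\,dx$ is invariant.

An analytic function $h$ is \emph{differentially algebraic} if
$Q(z,h,h',\dots,h^{(k)})=0$ for some nonzero polynomial $Q$ with complex
coefficients. This class contains the algebraic, elementary, hypergeometric,
elliptic and modular functions, and it is stable under arithmetic operations,
integration, composition and inversion. (It does not contain the gamma
function.) We say that $\rho$ has a \emph{closed form} if there is a closed
countable set $E\subset I$ such that, on each component of $I\setminus E$, the
function $\rho$ agrees almost everywhere with a real analytic, differentially
algebraic function. The equation may change from one component to the next. In
Section~\ref{proof section} we prove the following.

\begin{thm}
\label{main}
Let $c\in[-2,1/4]$. The map $f_c$ has an invariant density in closed form if
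and only if $c=-2$.
\end{thm}

The hardest parameters are those for which the density has few singularities.
Misiurewicz \cite{Misiurewicz} showed that an invariant density exists when all
cycles are repelling and the critical point $0$ is not recurrent. If the
critical orbit is finite, as at the band-merging parameter $r=3.6785\ldots$,
then the density is analytic outside a finite set, and it is natural to look
for a formula on each of the remaining intervals. We show that there is none on
any of them.

\begin{thm}
\label{local}
Let $c\ne-2$. Suppose that $f_c$ has an invariant density $\rho$ and that $0$
is not recurrent. Then there is no open interval on which $\rho$ agrees almost
everywhere with a nonzero real analytic, differentially algebraic function.
\end{thm}

The method also applies to an example from number theory. For $m\ge2$, the map
$T_m(x)=(1+x)^m-1\pmod1$ generates Bolyai's expansion of a real number into
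nested $m$-th roots. R\'enyi \cite{Renyi} proved in 1957 that $T_m$ has a unique
invariant density. In contrast with Gauss's density for continued fractions, no
formula for it has been found, and the entropy and digit frequencies of $T_2$
have been computed numerically \cite{JP}. In Section~\ref{Bolyai section} we
prove:

\begin{thm}
\label{Bolyai}
For every $m\ge2$, the invariant density of $T_m$ is real analytic on $[0,1]$
and is not differentially algebraic.
\end{thm}

The absence of a formula for the logistic map is commonly asserted (see, for
example, \cite{Gomez}), but we know of no earlier proof, even of the statement
that the band-merging density is not algebraic. What is known concerns the
singularities of $\rho$. The density blows up along the critical orbit
\cite{HW}, and for maps of Misiurewicz type Ruelle \cite{Ruelle} wrote it as a
continuous function plus a series of inverse square root spikes. Spikes alone
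cannot decide the question when the critical orbit is finite, since the density
of Ulam and von Neumann has them too.

The closest transcendence results concern iteration rather than invariant
measures. Ritt \cite{Ritt} determined the rational maps whose linearizing
coordinate at a repelling fixed point is differentially algebraic (see also
\cite{BB,DVF}). Boshernitzan and Rubel \cite{BR} showed that the iterates of a
nonlinear polynomial satisfy a common algebraic differential equation only if
it is conjugate to a power map or, up to sign, to a Chebyshev polynomial. These
theorems do not apply directly to an invariant density, which satisfies an
equation involving a \emph{sum} over inverse branches. The difference matters:
for $0<a<1$ the rational map $x\mapsto ax-1/x$ preserves a Cauchy density,
although it is on Ritt's list only for $a=1/2$.

Our proof extracts a single term from this sum. We continue $\rho$ analytically
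along all paths that avoid the postcritical set. We then show that, for every
$n$, the contribution of one branch of $f_c^{-n}$ can be isolated by a signed
sum of continuations of $\rho$, in which \emph{the number of terms does not
depend on $n$} (Proposition~\ref{isolation}). A differential equation for
$\rho$ would thus give equations of bounded size for branches of arbitrarily
high iterates, and Ritt's theorem rules this out. The localization step is a
linear version of the use of commutators to produce elements of small support
in branch groups, as in the work of Bartholdi and Nekrashevych \cite{BN} on
iterated monodromy groups. We do not need any result from that theory.

When $0$ is recurrent, Theorem~\ref{main} holds for a simpler reason: the
density has uncountably many singular points. We do not know whether the local
statement of Theorem~\ref{local} extends to these parameters (see
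Question~\ref{q:recurrent}).

\section{Proof of Theorem~\ref{main}}
\label{proof section}

In this section we derive Theorems~\ref{main} and \ref{local} from Ritt's
theorem and from Proposition~\ref{isolation}, whose proof occupies
Section~\ref{monodromy section}. We begin with the differential algebra.

\begin{defi}
A holomorphic germ $h$ has {\bf complexity} at most $B$ if
$Q(z,h,\dots,h^{(B)})=0$ for some nonzero complex polynomial $Q$ of total
degree at most $B$. The complexity of a $1$-form $h\,dz$ is that of $h$.
\end{defi}

The complexity is finite exactly when $h$ is differentially algebraic. It is
unchanged by analytic continuation and by multiplication by a nonzero constant.
If $g$ is a polynomial and $\eta=h\,dz$ is a germ at a point $x$ with
$g'(x)\ne0$, we write
\[
g_*\eta=(h\circ\varphi)\,\varphi'\,dz,
\]
where $\varphi$ is the local inverse of $g$ sending $g(x)$ to $x$. The first two
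parts of the next lemma are standard in the theory of coherent families
\cite{BR}.

\begin{lemma}
\label{complexity}
\begin{itemize}
\item[(a)] Given a nonzero polynomial $Q$ and an integer $M$, there is a $B$
such that every signed sum of $M$ germs, based at a common point and satisfying
the differential equation $Q=0$, has complexity at most $B$.
\item[(b)] A locally uniform limit of functions of complexity at most $B$ has
complexity at most $B$.
\item[(c)] Let $\tilde\eta$ be an analytic continuation of $\eta$, and let $g$
be a polynomial whose derivative vanishes at neither base point. Then $g_*\eta$
and $g_*\tilde\eta$ have the same complexity.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise there are such sums $s_k$, all with the same signs, of complexity
greater than $k$. Form a nonprincipal ultraproduct of the differential fields
of meromorphic germs containing them. It is a differential field extension of
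$\C(z)$. The classes of the $M$ summands satisfy $Q=0$, so together with their
derivatives they generate a field of finite transcendence degree over $\C(z)$.
Hence the class of $(s_k)$ satisfies a nontrivial equation with coefficients in
$\C[z]$. Infinitely many $s_k$ satisfy this same equation, a contradiction.

(b) Scale the polynomials $Q$ to have norm $1$ and pass to a convergent
subsequence.

(c) After composition with $g$, an equation for $g_*\eta$ reads
\[
Q\bigl(g,\ h/g',\ D(h/g'),\ D^2(h/g'),\dots\bigr)=0,
\qquad D=\frac1{g'}\frac d{dz}.
\]
This identity between meromorphic functions persists when $h$ is continued.
\end{proof}

A polynomial of degree $d\ge2$ is \emph{exceptional} if it is affinely conjugate
to $z^d$ or to plus or minus the Chebyshev polynomial of degree $d$. The map
$f_c$ is exceptional only for $c=0$ and $c=-2$.

\begin{thm}[Ritt \cite{Ritt}; see also \cite{BB}]
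\label{Ritt}
Let $f$ be a non-exceptional polynomial of degree at least $2$, and let $p$ be a
repelling fixed point with multiplier $\lambda$. Then the germ $\kappa$ defined
by $\kappa\circ f=\lambda\kappa$, $\kappa(p)=0$ and $\kappa'(p)=1$ is not
differentially algebraic.
\end{thm}

Ritt states the result for $\kappa^{-1}$, which is equivalent. We use it through
the following variant of the theorem of Boshernitzan and Rubel.

\begin{lemma}
\label{unbounded}
Let $f$ be a non-exceptional polynomial of degree at least $2$. Let $\eta$ be a
nonzero germ of a holomorphic $1$-form at a point whose forward orbit contains
no critical point. If $\eta$ can be continued along some path to a repelling
fixed point $p$, then the complexity of $(f^n)_*\eta$ tends to infinity with
$n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{complexity}(c) we may assume that $\eta=h\,dz$ is based at $p$.
Write $h(z)=a(z-p)^k+\cdots$ with $a\ne0$, and let $\varphi$ be the branch of
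$f^{-1}$ fixing $p$. By Koenigs' theorem, $\lambda^n(\varphi^n-p)\to\kappa$
uniformly near $p$. Therefore
\[
\lambda^{n(k+1)}\,(h\circ\varphi^n)\,(\varphi^n)'\longrightarrow
a\,\kappa^k\kappa'.
\]
If the complexity were bounded along a subsequence, then $\kappa^k\kappa'$ would
be differentially algebraic by Lemma~\ref{complexity}(b). So would its primitive
$\kappa^{k+1}/(k+1)$, and hence $\kappa$, contrary to Theorem~\ref{Ritt}.
\end{proof}

We turn to the dynamics. Assume that $f=f_c$ has an invariant density $\rho$,
and let $\mu=\rho\,dx$. The following is a consequence of the ergodicity of
unimodal maps with negative Schwarzian derivative.

\begin{thm}[Blokh--Lyubich \cite{BL}; see {\cite[Chapter V, \S1]{dMvS}}]
\label{generic}
Lebesgue almost every $x\in I$ is \emph{generic}, that is,
$\frac1N\sum_{n<N}\delta_{f^n(x)}$ converges weakly to $\mu$.
\end{thm}

In particular no cycle attracts an interval. Thus $0$ is not periodic, and
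$c<-1$. Put
\[
c_k=f^k(0),\qquad P=\overline{\{c_k:k\ge1\}},\qquad \Omega=\C\setminus P.
\]
The point $0$ is recurrent exactly when $0\in P$. If $-2<c<-1$, then
\begin{equation}
\label{order}
P\subset[c,c_2]\qquad\text{and}\qquad 0<c_2<-c<\beta.
\end{equation}
So in this range $-c$ and $\beta$ both lie in $\Omega$.

\begin{lemma}
\label{spikes}
Suppose that $\rho$ is essentially bounded below by a positive constant on some
open interval $J$. Then the same is true on a neighborhood of $0$, and $\rho$ is
essentially unbounded on every neighborhood of every point of $P$.
\end{lemma}

\begin{proof}
We claim that $0\in f^n(J)$ for some $n\ge0$. Suppose not. By Poincar\'e
recurrence, $f^q(J)$ meets $J$ for some $q\ge1$. Then
$U=\bigcup_{j\ge0}f^{qj}(J)$ is an interval which $f^{2q}$ maps increasingly
into itself. Every recurrent point of $U$ is then periodic, which is impossible
since $\mu(U)>0$. If $n$ is the least such integer, then $f^n(J)$ is a
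neighborhood of $0$.

Invariance gives $\rho(f(x))\ge\rho(x)/|f'(x)|$ almost everywhere, and
$|f'|\le4$ on $I$. Hence $\rho$ is bounded below on $f^n(J)$. One more
application gives $\rho(y)\ge a/\sqrt{y-c}$ just to the right of $c$, with
$a>0$. Further applications show that $\rho$ is unbounded near each $c_k$, and
so near each point of $P$.
\end{proof}

\begin{prop}
\label{isolation}
Suppose that $-2<c<-1$, that $0\notin P$, and that $\rho$ satisfies the
hypothesis of Lemma~\ref{spikes}.
\begin{itemize}
\item[(a)] After modification on a null set, $\rho$ is real analytic on
$(-\beta,\beta)\setminus P$. For each $y$ in this set, the germ $\omega_y$ of
$\rho(z)\,dz$ at $y$ can be continued along every path in $\Omega$.
\item[(b)] There are an integer $M$ and an open interval
$G\subset(-\beta,\beta)\setminus P$ with the following property. For every
$x_0\in G$ whose orbit avoids $P$, there is a nonzero germ $\eta$ at $x_0$, which
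can be continued along every path in $\Omega$, such that for all $n\ge1$ the germ
$(f^n)_*\eta$ is a signed sum of $M$ analytic continuations of
$\omega_{f^n(x_0)}$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose that $\rho$ agrees on an open interval $J\subset I$ with a nonzero
analytic solution of an algebraic differential equation $Q=0$. Then $\rho$ is
bounded below on a subinterval and $\mu(J)>0$. Since $\rho$ is locally bounded on
$J$, Lemma~\ref{spikes} shows that $J\cap P=\emptyset$.

Apply Proposition~\ref{isolation}, and choose a generic point $x_0\in G$. Its
orbit visits $J$ infinitely often. As $f(P)\subset P$, the orbit avoids $P$, and
hence it avoids $0$. Whenever $f^n(x_0)\in J$, every continuation of
$\omega_{f^n(x_0)}$ satisfies $Q=0$. By Lemma~\ref{complexity}(a), the complexity
of $(f^n)_*\eta$ is bounded along this infinite set of $n$. But $f$ is not
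exceptional, and $\eta$ continues to the repelling fixed point
$\beta\in\Omega$. This contradicts Lemma~\ref{unbounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $c=-2$ the density is $1/(\pi\sqrt{4-x^2})$. Conversely, let $\rho$ have a
closed form, with exceptional set $E$. On some component of $I\setminus E$ it
agrees with a nonzero analytic, differentially algebraic function, so
Lemma~\ref{spikes} applies and gives $P\subset E$. If $0$ were recurrent, then,
since it is not periodic, the $c_k$ would be distinct and each would be a limit
of the others. The set $P$ would be perfect, and therefore uncountable. So $0$ is
not recurrent, and Theorem~\ref{local} forces $c=-2$.
\end{proof}

\section{Monodromy isolates a single inverse branch}
\label{monodromy section}

We now prove Proposition~\ref{isolation}. The analytic continuation comes from
the usual distortion argument, which we state in a form that also serves in
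Section~\ref{Bolyai section}.

\begin{lemma}
\label{Koebe}
Let $U\subset\C$ be a domain and $J\subset U\cap\R$ an open interval. Call a real
analytic function $\varphi:J\to\R$ admissible if it can be continued along every
path in $U$ and each continuation is univalent on every disk in $U$. For
$N\ge1$, let $\rho_N$ be a finite sum of terms $a|\varphi'|$, with $a\ge0$ and
$\varphi$ admissible, and suppose that $\rho_N\,dx\to\rho\,dx$ weakly on $J$.
Then the continuations of the $\rho_N$ converge locally uniformly on the
universal cover of $U$, and the limit equals $\rho$ almost everywhere on $J$.
\end{lemma}

\begin{proof}
Here $|\varphi'|$ is continued as $\pm\varphi'$, the sign being constant on $J$.
Fix a nondegenerate compact interval $J_0\subset J$ and a compact subset $X$ of
the universal cover. The Koebe distortion theorem, applied along a finite chain
of disks, gives a constant $C$ such that
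$\sup_X|\varphi'|\le C\int_{J_0}|\varphi'|$ for every admissible $\varphi$.
Hence $\sup_X|\rho_N|\le C\int_{J_0}\rho_N$, which is bounded in $N$. By Montel's
theorem the sequence is normal. Every limit function equals $\rho$ almost
everywhere on $J$, so there is only one.
\end{proof}

For the rest of this section we assume the hypotheses of
Proposition~\ref{isolation}. The critical values of $f^n$ lie in $P$, so
$f^n:f^{-n}(\Omega)\to\Omega$ is a covering, and $f^{-n}(\Omega)\subset\Omega$.

\begin{proof}[Proof of Proposition~\ref{isolation}(a)]
Let $J$ be a component of $(-\beta,\beta)\setminus P$. A branch of $f^{-n}$ that
is real at one point of $J$ is real on all of $J$, takes its values in $I$, and
is admissible for $U=\Omega$. On $J$, the average of the first $N$ images of
normalized Lebesgue measure has density
\begin{equation}
\label{average}
\rho_N=\frac1{2\beta N}\sum_{n<N}\ \sum_{\varphi}|\varphi'|,
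\end{equation}
where $\varphi$ runs over the real branches of $f^{-n}$. These averages converge
weakly to $\mu$ by Theorem~\ref{generic}, so Lemma~\ref{Koebe} applies.
\end{proof}

If $x\in(-\beta,\beta)$ and $f(x)\notin P$, the invariance of $\mu$ now takes the
form
\begin{equation}
\label{transfer}
\omega_{f(x)}=\pm\left(f_*\omega_x-f_*\omega_{-x}\right),
\end{equation}
the sign being that of $x$.

We record two facts about $P$. First, \emph{$P$ is nowhere dense in $\R$}. Indeed,
generic orbits come arbitrarily close to $0$ by Lemma~\ref{spikes}, so the closed
invariant set $P$, which misses $0$, contains no generic point. Second,
\emph{$c$ and $c_2$ are isolated in $P$}. For $c$ this follows from
$f^{-1}(c)=\{0\}$ and $0\notin P$. For $c_2$ it then follows from
$f^{-1}(c_2)=\{c,-c\}$ and $-c\notin P$.

We compose paths from left to right, and write $v\cdot\gamma$ for the
continuation of a germ $v$ along $\gamma$. The group ring
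$\Z[\pi_1(\Omega,y)]$ acts on the right on the germs at $y$ that can be
continued along all paths in $\Omega$. By path lifting it also acts on the free
abelian group generated by $f^{-n}(y)$, for each $n$.

\begin{defi}
An element of $\Z[\pi_1(\Omega,y)]$ is {\bf null} if it acts as zero on the free
abelian group generated by $f^{-n}(y)$, for every $n\ge0$.
\end{defi}

A null element annihilates $d\varphi$ for every inverse branch $\varphi$ at $y$.
By \eqref{average} and Lemma~\ref{Koebe}, we conclude that
\begin{equation}
\label{null}
\omega_y\cdot A=0\qquad\text{whenever $A$ is null and }
y\in(-\beta,\beta)\setminus P.
\end{equation}

The next lemma supplies the germ that we shall isolate.

\begin{lemma}
\label{seed}
Let $b$ be an isolated point of $P$, and let $D$ be a small disk centered at $b$
with $D\cap P=\{b\}$. One of the two components of
$(D\cap\R)\setminus\{b\}$, which we call $G$, has the following property. If
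$x\in G$ and $g$ is the positive generator of $\pi_1(D\setminus\{b\},x)$, then
$\omega_x\cdot g^2=\omega_x$ and $\omega_x\cdot g\ne\omega_x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{spikes} we can choose $G$ so that $\rho|_G$ is unbounded near $b$.
On each component of $f^{-n}(D)$, the map $f^n$ is branched only over $b$. Its
degree there is $1$ or $2$, because no orbit passes through $0$ twice. So for
every inverse branch $\varphi$, the function $\varphi(b+t^2)$ is holomorphic on
the disk $\{t:b+t^2\in D\}$. In the coordinate $t$ we thus have
$\rho_N\,dz=h_N(t)\,dt$ with $h_N$ holomorphic. The $h_N$ converge locally
uniformly on the punctured disk, hence on the whole disk by the maximum
principle. Therefore $\omega_x=h(t)\,dt$ with $h$ holomorphic, and
$\omega_x\cdot g^2=\omega_x$. If $\omega_x\cdot g=\omega_x$, then $h$ is odd, and
$\rho=h(t)/(2t)$ is bounded near $b$. This contradicts the choice of $G$.
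\end{proof}

We shall push a small loop forward along the critical orbit. At each step the new
loop has two lifts: the old loop around $c_k$, and an unwanted one around $-c_k$.
The following three lemmas allow us to cancel the unwanted lift.

\begin{lemma}
\label{side}
There are integers $s,L\ge1$ such that $c_s$ is isolated in $P$ and, for every
$k\ge s$,
\[
-c_k\notin\{c_1,\dots,c_L\}\qquad\text{and}\qquad f^{-L}(-c_k)\not\subset P.
\]
\end{lemma}

\begin{proof}
Suppose first that the critical orbit is infinite, and take $s=1$. An equality
$-c_k=c_i$ would give $c_{k+1}=c_{i+1}$, so $k=i$ and $c_k=0$, which is false.
The increasing map $\psi(y)=\sqrt{y-c}$ on $[c,\beta]$ satisfies
$\psi^n(c)\to\beta$. Choose $L$ with $\psi^L(c)>c_2$. By \eqref{order} we have
$-c_k\in[c,\beta]$, and $\psi^L(-c_k)$ is a point of $f^{-L}(-c_k)$ outside $P$.

If the critical orbit is finite, let $c_s$ be its first periodic point, and take
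$L=1$. We have $-c_k\ne c_1$ because $-c\notin P$. The only point with two
preimages in $P$ is $c_s$. For $k\ge s$ the point $-c_k$ is not periodic, since
it is different from the periodic point $c_k$ and has the same image. So
$-c_k\ne c_s$, and one of its two preimages lies outside $P$.
\end{proof}

Fix $s$ and $L$, and put $R=2^L$. A \emph{lasso} around a point is a loop which
follows a path, goes once around a small circle centered at that point, and
returns by the same path. Let $N_y$ be the normal subgroup of $\pi_1(\Omega,y)$
generated by the lassos around the isolated point $c$.

\begin{lemma}
\label{transitive}
The group $N_y$ acts transitively on $f^{-L}(y)$.
\end{lemma}

\begin{proof}
Since $N_y$ is normal, its orbits form a partition of $f^{-L}(y)$ invariant under
$\pi_1(\Omega,y)$. A loop around infinity acts as a cycle of length $2^L$. A
partition invariant under such a cycle has $2^j$ parts for some $0\le j\le L$,
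and it is determined by $j$. So the orbits of $N_y$ are the fibers of
$f^{L-j}:f^{-L}(y)\to f^{-j}(y)$. If $j\ge1$, then $N_y$ acts trivially on
$f^{-1}(y)$. But a lasso around $c$ exchanges the two preimages of $y$. Hence
$j=0$.
\end{proof}

\begin{lemma}
\label{cancel}
Let $\Delta$ be a Jordan domain whose boundary $\ell$ lies in $\Omega$. Assume
that $\Delta$ contains none of $c_1,\dots,c_L$, and that some component of
$f^{-L}(\Delta)$ is disjoint from $P$. Let $g_1,\dots,g_R\in\pi_1(\Omega,y)$ be
loops of the form $g_i=\sigma_i\ell\sigma_i^{-1}$. Then there are
$h_1,\dots,h_R\in N_y$ such that
\[
(1-h_1g_1h_1^{-1})\cdots(1-h_Rg_Rh_R^{-1})
\]
is null.
\end{lemma}

\begin{proof}
The closure of $\Delta$ contains no critical value of $f^L$. So all lifts of
$\ell$ under $f^L$ are closed, and every conjugate of $g_i$ fixes $f^{-L}(y)$
pointwise. One of these lifts bounds a Jordan domain in $\Omega$. Hence there is
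a point $w\in f^{-L}(y)$ at which the lift of $g_i$ is contractible in $\Omega$,
and $g_i$ fixes all iterated preimages of $w$.

Write $f^{-L}(y)=\{w_1,\dots,w_R\}$. By Lemma~\ref{transitive}, we can choose
$h_i\in N_y$ so that $h_ig_ih_i^{-1}$ fixes all iterated preimages of $w_i$. If
$z$ is an iterated preimage of $w_i$, the first $i-1$ factors of the product send
$z$ to a linear combination of iterated preimages of $w_i$, and the $i$-th factor
annihilates this combination. The points of $f^{-n}(y)$ with $n\le L$ are
annihilated by every factor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{isolation}(b)]
Let $D$ and $G$ be given by Lemma~\ref{seed} for $b=c_s$. Let $x_0\in G$ have an
orbit $x_j=f^j(x_0)$ that avoids $P$, and let $g$ be the loop at $x_0$ from that
lemma. Set
\[
\eta=\omega_{x_0}\cdot(1-g)^R=2^{R-1}\,\omega_{x_0}\cdot(1-g)\ne0.
\]
This germ can be continued along every path in $\Omega$.

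Fix $n$. As $P$ is nowhere dense in $\R$, there are arbitrarily small disks $D_n$
centered at $c_{s+n}$ whose boundary misses $P$. Since $0\notin P$, the map $f^n$
is univalent near $c_s$. Pulling $D_n$ back along the critical orbit, we get
Jordan domains $D_j\ni c_{s+j}$ for $0\le j\le n$, with positively oriented
boundaries $\ell_j\subset\Omega$ satisfying $f(\ell_j)=\ell_{j+1}$. We choose
base points on the $\ell_j$ which correspond under $f$. Take $D_n$ so small that
$\overline{D_0}\subset D$ and that, for each $j<n$, the domain $-D_j$ satisfies
the hypotheses of Lemma~\ref{cancel}. This is possible by Lemma~\ref{side}; note
that $-\ell_j\subset f^{-1}(\Omega)\subset\Omega$.

We prove by induction on $j\le n$ that there are paths $\tau_1,\dots,\tau_R$ in
$\Omega$, from $x_j$ to the base point of $\ell_j$, such that the loops
$\gamma_i=\tau_i\ell_j\tau_i^{-1}$ satisfy
\begin{equation}
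\label{induction}
\omega_{x_j}\cdot(1-\gamma_1)\cdots(1-\gamma_R)=\pm(f^j)_*\eta.
\end{equation}
For $j=0$, take all the $\tau_i$ in $D\setminus\{c_s\}$, so that $\gamma_i=g$.

Assume \eqref{induction} for some $j<n$. The domain
$\Omega^*=f^{-1}(\Omega)\subset\Omega$ is invariant under $z\mapsto-z$, and it
contains $x_j$ and $\ell_j$. Its complement $f^{-1}(P)$ is a closed, nowhere
dense subset of $\R$. Any path in $\Omega$ with endpoints in $\Omega^*$ is
therefore homotopic in $\Omega$ to a path in $\Omega^*$: make it cross $\R$
finitely often and move the crossings slightly. So we may assume that the
$\tau_i$ lie in $\Omega^*$.

Write $-\gamma$ for the image of a path $\gamma$ under $z\mapsto-z$. Apply
Lemma~\ref{cancel} to the loops $-\gamma_i$, based at $-x_j$, to obtain
$h_1,\dots,h_R\in N_{-x_j}$. The point $c$ is isolated in $f^{-1}(P)$, because
$c_2$ is isolated in $P$. So we can represent each $h_i$ by a product of lassos
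around $c$ and their inverses, all lying in $\Omega^*$. Then $-h_i$ is a product
of lassos around $-c$ and their inverses. \emph{Since $-c\notin P$, the loop
$-h_i$ is contractible in $\Omega$.} We replace $\tau_i$ by the concatenation
$(-h_i)\tau_i$. This does not change the class of $\gamma_i$ in
$\pi_1(\Omega,x_j)$, so \eqref{induction} still holds. On the other hand it
conjugates $-\gamma_i$ by $h_i$, so that \eqref{null} now gives
\begin{equation}
\label{killed}
\omega_{-x_j}\cdot\bigl(1-(-\gamma_1)\bigr)\cdots\bigl(1-(-\gamma_R)\bigr)=0.
\end{equation}

The loop $f(\gamma_i)=f(\tau_i)\,\ell_{j+1}\,f(\tau_i)^{-1}$ lies in $\Omega$ and
is based at $x_{j+1}$. Its two lifts are the closed loops $\gamma_i$ and
$-\gamma_i$. Hence, for germs $v$ at $x_j$ and $v'$ at $-x_j$ that continue along
all paths in $\Omega$,
\[
(f_*v)\cdot f(\gamma_i)=f_*(v\cdot\gamma_i),\qquad
(f_*v')\cdot f(\gamma_i)=f_*\bigl(v'\cdot(-\gamma_i)\bigr).
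\]
Combining this with \eqref{transfer}, \eqref{induction} and \eqref{killed}, we
obtain
\[
\omega_{x_{j+1}}\cdot\bigl(1-f(\gamma_1)\bigr)\cdots\bigl(1-f(\gamma_R)\bigr)
=\pm(f^{j+1})_*\eta,
\]
which completes the induction. Expanding the product in \eqref{induction} for
$j=n$ proves the proposition with $M=2^R$.
\end{proof}

\section{The Bolyai--R\'enyi maps and related questions}
\label{Bolyai section}

In this section we prove Theorem~\ref{Bolyai}. Here the branches can be separated
more directly, because all singularities lie over the integers and distinct
$m$-th powers are far apart.

Fix $m\ge2$, and put $K=2^m-2$. After translating $[0,1]$ to $[1,2]$, the
branches of $T_m$ and their inverses are
\[
F_k(x)=x^m-k,\qquad\varphi_k(y)=(y+k)^{1/m}\qquad(0\le k\le K).
\]
R\'enyi \cite{Renyi} proved that $T_m$ is ergodic and that its invariant density
$\rho$ lies between two positive constants. By Birkhoff's theorem, the Ces\`aro
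averages of the images of Lebesgue measure converge weakly to $\rho\,dx$. On
$(1,2)$, the density of the $n$-th image is the sum of the derivatives of all the
compositions $\varphi_{k_1}\circ\dots\circ\varphi_{k_n}$.

These compositions are admissible, in the sense of Lemma~\ref{Koebe}, for two
domains. One is $U=\C\setminus(-\infty,0]$, which each $\varphi_k$ maps
univalently into itself. The other is $\C\setminus\Z$, since every composition of
the $F_k$ has integer critical values. Hence $\rho$ extends holomorphically to
$U$, where it satisfies
\begin{equation}
\label{Btransfer}
\rho=\sum_{k=0}^K(\rho\circ\varphi_k)\,\varphi_k',
\end{equation}
and $\rho\ge0$ on $(0,\infty)$. In particular $\rho$ is real analytic on $[1,2]$.
Moreover, the form $\omega=\rho(z)\,dz$ can be continued from $(1,2)$ along every
path in $\C\setminus\Z$. Let $\cB$ be the set of germs so obtained.

For $u\in\Z$ and a germ $v$ at a point $x$ with $0<|x-u|<1$, let
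$\var_uv=v-v\cdot g$, where $g$ is the positively oriented circle through $x$
centered at $u$. Let $\Sigma$ be the set of integers $u$ such that
$\var_uv\ne0$ for some $v\in\cB$.

\begin{lemma}
\label{propagate}
Let $u\in\Z$, $0\le k\le K$ and $w=F_k(u)$. Suppose that, for $j\ne k$, no
solution of $F_j(z)=w$ lies in $\Sigma\cup\{0\}$. Then for every $v\in\cB$ based
at a point $x$ close enough to $u$, there is a $v'\in\cB$ based at $F_k(x)$ with
\[
\var_wv'=\var_w\bigl((F_k)_*v\bigr).
\]
If $u\ne0$, the right side equals $(F_k)_*(\var_uv)$. The hypothesis holds for
every $k$ if $|u|\ge2$.
\end{lemma}

\begin{proof}
Fix $y\in(1,2)$. The germ $v$ is the continuation of $\omega$ along a path
$\sigma$ from $\varphi_k(y)$ to $x$, which we may choose to avoid the discrete
set $F_k^{-1}(\Z)$. Continuing \eqref{Btransfer} along $F_k(\sigma)$ gives a germ
\[
v'=(F_k)_*v+\sum_{j\ne k}(F_j)_*v_j\in\cB,
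\]
where $v_j\in\cB$ is based near a solution $z_j$ of $F_j(z)=w$. As $z_j\ne0$, a
small circle around $w$ lifts under $F_j$ to a small closed loop around $z_j$. As
$z_j\notin\Sigma$, this loop does not change $v_j$. This proves the formula. The
second assertion holds because $F_k$ is univalent near any $u\ne0$. Finally, if
$|u|\ge2$ and $z\in\Z$, then either $z^m=u^m$ or $|z^m-u^m|\ge2^m-1>K$. So
$F_j(z)=F_k(u)$ forces $j=k$.
\end{proof}

\begin{lemma}
\label{large}
The set $\Sigma$ contains an integer $u$ with $|u|\ge2$.
\end{lemma}

\begin{proof}
Suppose first that $m$ is odd and $-1\in\Sigma$. For $j<K$, the equation
$F_j(z)=-K-1$ says that $z^m=j-K-1\in[1-2^m,-2]$, and so it has no integer
solution. By Lemma~\ref{propagate}, $F_K(-1)=-K-1$ lies in $\Sigma$.

In the remaining cases we show that $-K\in\Sigma$. For $j<K$, the equation
$F_j(z)=-K$ can have an integer solution only if $m$ is odd and $z=-1$, and then
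$-1\notin\Sigma$. So Lemma~\ref{propagate} applies with $u=0$ and $k=K$. Let
$v\in\cB$ be the germ of $\rho(z)\,dz$ at a small positive point. It suffices to
show that $\var_{-K}((F_K)_*v)\ne0$.

If this variation vanishes, there is a holomorphic function
$\Phi(y)=\sum_{n\in\Z}a_ny^n$ on a punctured disk around $0$ such that
$x\rho(x)=\Phi(x^m)$ for small $x>0$. The function
\[
H=\sum_{k=1}^K(\rho\circ\varphi_k)\,\varphi_k'
\]
is holomorphic at $0$. Also $H(0)>0$, since $\varphi_k(0)\in[1,2]$ for $k\ge1$.
Multiplying \eqref{Btransfer} by $y$, we get
\[
\Phi(y^m)=\frac1m\Phi(y)+yH(y).
\]
Compare the coefficients of $y^n$ for $n\le0$. We find that $a_n=0$ if $m\nmid n$,
and $a_n=m\,a_{n/m}$ if $m\mid n$. Hence $a_n=0$ for all $n\le0$, and
$\rho(x)=O(x^{m-1})$ as $x\to0^+$. But \eqref{Btransfer} gives $\rho(x)\ge H(x)$
for $x>0$, which contradicts $H(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bolyai}]
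Let $F=F_1$, that is, $F(x)=x^m-1$. This polynomial is not exceptional. For $m=2$
it is $f_{-1}$, and for $m\ge3$ it has a multiple critical point which is not
fixed. It has a repelling fixed point in $(1,2)$.

Choose $u$ as in Lemma~\ref{large}, and $v\in\cB$ with $\eta=\var_uv\ne0$. The
points $u_n=F^n(u)$ all satisfy $|u_n|\ge2$. Given $n$, move the base point of $v$
radially towards $u$ until Lemma~\ref{propagate} can be applied $n$ times with
$k=1$. We obtain $v_n\in\cB$ with
\[
\var_{u_n}v_n=(F^n)_*\eta.
\]
Moving the base point does not affect the complexity of the right side, by
Lemma~\ref{complexity}(c).

Suppose that $\rho$ satisfies an algebraic differential equation. Then all germs
in $\cB$ satisfy it, and $(F^n)_*\eta$ is a difference of two of them. By
Lemma~\ref{complexity}(a), its complexity is bounded independently of $n$. Since
$\eta$ continues along every path in $\C\setminus\Z$, it continues to the
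repelling fixed point of $F$ in $(1,2)$. This contradicts Lemma~\ref{unbounded}.
\end{proof}

We close with two questions. The hypothesis $0\notin P$ in
Proposition~\ref{isolation} provides isolated points of $P$, and with them the
loop of order $2$ in Lemma~\ref{seed} and the lassos around $c$. If $0$ is
recurrent and $P$ is a Cantor set, the density is still analytic on each gap of
$P$, by the proof of part (a), but these loops are no longer available.

\begin{question}
\label{q:recurrent}
Does Theorem~\ref{local} remain true when $0$ is recurrent?
\end{question}

In higher degree, the Chebyshev polynomials still preserve the arcsine density.
For other polynomials, the orbits of non-real critical points may obstruct the
analytic continuation on which our argument rests.

\begin{question}
\label{q:degree}
Let $f$ be a real polynomial of degree at least $3$ which maps an interval into
itself and has an invariant density in closed form. Must $f$ be exceptional?
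\end{question}

\end{document}
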